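\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref,palatino}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\title{Polynomial hardness of approximation for the orthogonal rank of a graph, and a polynomial gap from the projective rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An orthogonal representation of a graph assigns non-zero complex vectors to its vertices so that adjacent vertices receive orthogonal vectors. The orthogonal rank $\xi$ is the least dimension in which this can be done. We prove that, unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates $\xi$ on $n$-vertex graphs within a factor $n^{1/2-\eps}$, for any $\eps>0$. Hardness was previously known for constant factors. Under this assumption, every efficiently computable lower bound for $\xi$, spectral or otherwise, is therefore sometimes wrong by a factor $n^{1/2-\eps}$.

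The same construction gives, with no complexity assumption, graphs whose projective rank $\xi_f$ and quantum chromatic number $\chi_q$ are at most $n^{\eps}$, while $\xi$ exceeds $n^{1/2-\eps}$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph on $n$ vertices, with complement $\overline{G}$, clique number $\omega(G)$ and chromatic number $\chi(G)$. We write $\theta$ for the Lov\'asz theta function and $\theta^+$ for Szegedy's variant of it. We set $[c]=\{1,\ldots,c\}$. A projector always means an orthogonal projector. The operator and Frobenius norms of a matrix $A$ are $\|A\|$ and $\|A\|_F$, and its entries are $A[i,i']$.

\begin{dfn}[Orthogonal rank $\xi(G)$]
An orthogonal representation of $G$ in dimension $d$ gives each vertex $i$ a unit vector $x_i\in\C^d$, with $x_i^\dagger x_{i'}=0$ whenever $i$ and $i'$ are adjacent. The least such $d$ is $\xi(G)$. We obtain $\xi_\R(G)$ by asking for real vectors, and $\xi'(G)$ by asking for vectors whose entries have equal modulus.
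\end{dfn}

\begin{dfn}[Projective rank $\xi_f(G)$ \cite{mr-hom}]
Suppose that each vertex $i$ is given a projector $P_i\in\C^{d\times d}$ of rank $r\ge1$, with $P_iP_{i'}=0$ whenever $i$ and $i'$ are adjacent. The infimum of $d/r$ over all such families is $\xi_f(G)$.
\end{dfn}

\begin{dfn}[Quantum chromatic number $\chi_q(G)$ \cite{cameron}]
A quantum $c$-coloring in dimension $D\ge 1$ gives each vertex $i$ projectors $P_{i,1},\ldots,P_{i,c}\in\C^{D\times D}$ that sum to the identity, with $P_{i,\ell}P_{i',\ell}=0$ for all $\ell\in[c]$ whenever $i$ and $i'$ are adjacent. The least $c$ for which one exists in some dimension is $\chi_q(G)$. We obtain $\chi_q^{(1)}(G)$ by asking for projectors of rank one.
\end{dfn}

A quantum coloring in dimension $1$ is an ordinary proper coloring.

\section{Gaps in the hierarchy of graph parameters}

Results of Cameron \emph{et al} \cite{cameron}, Man\v{c}inska and Roberson \cite{mr-hom} and Paulsen \emph{et al} \cite{paulsen} give the two chains
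\begin{gather}
\omega(G)\le\theta(\overline{G})\le\theta^+(\overline{G})\le\xi_f(G)\le\xi(G)\le\chi_q^{(1)}(G)\le\xi'(G)\le\chi(G), \label{eq:chain}\\
\xi_f(G)\le\chi_q(G)\le\chi_q^{(1)}(G). \label{eq:chainq}
\end{gather}
Wocjan and Elphick \cite{we} showed that several eigenvalue and inertial bounds for $\chi$ already hold for $\xi$, and proved a weaker inertial bound for $\xi_f$. Two questions arise. How close to $\xi$ can an efficiently computable bound come? How much is lost by bounding $\xi$ through $\xi_f$?

For the chromatic number the first question is settled. Feige and Kilian \cite{fk} proved that $\chi$ cannot be approximated within $n^{1-\eps}$ unless $\mathrm{NP}=\mathrm{ZPP}$, and Zuckerman \cite{zuckerman} weakened the assumption to $\mathrm{P}\ne\mathrm{NP}$. These proofs force $\chi$ to be large by making all independent sets small. That is of little help for $\xi$, because Alon and Szegedy \cite{as} constructed graphs with bounded independence number and $\xi\le n^\eps$.

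Accordingly, much less has been known for the orthogonal rank. Peeters \cite{peeters} proved that computing it is NP-hard. Hardness of approximation was obtained by Langberg and Sprintson \cite{ls} under a variant of the Unique Games Conjecture, and by Golovnev and Haviv \cite{gh} for factors below $3/2$. The strongest earlier result known to us is due to Chawin and Haviv \cite{ch}. For every large constant $k$, they proved that it is NP-hard to distinguish $\xi_\R\le k$ from $\xi_\R\ge 2^{(1-o(1))k/2}$, which rules out every constant factor.

As for the second question, Man\v{c}inska and Roberson \cite{mr-odd} showed that $\chi_q$ can be smaller than $\xi$. Ciardo and Mottet \cite{cm} recently found graphs with $\chi_q=3$ and unbounded $\chi$, and hence with unbounded $\xi$. We know of no earlier example in which $\xi/\xi_f$ or $\xi/\chi_q$ grows like a power of $n$.

In Theorem~\ref{thm:hard} we prove polynomial hardness of approximation, and in Theorem~\ref{thm:gap} we obtain a polynomial gap. Theorem~\ref{thm:det} gives a smaller factor using a deterministic reduction.

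\begin{thm}[Polynomial hardness for the orthogonal rank]\label{thm:hard}
For every $\eps>0$ there is a randomized polynomial-time algorithm that turns a 3SAT formula into a graph $G$, on $n$ vertices, with the following properties.
\begin{enumerate}
\item If the formula is satisfiable, then always $\chi(G)\le n^\eps$.
\item If it is unsatisfiable, then $\xi(G)>n^{1/2-\eps}$ with probability at least $2/3$.
\end{enumerate}
Consequently, unless $\mathrm{NP}=\mathrm{ZPP}$, there is no $\eps>0$ for which $\xi$ can be approximated in polynomial time within a factor $n^{1/2-\eps}$.
\end{thm}

\begin{thm}[Polynomial gap between the projective and orthogonal ranks]\label{thm:gap}
For every $\eps>0$ there are graphs $G$ of arbitrarily large order $n$ with
\[
\xi_f(G)\le\chi_q(G)\le n^\eps\qquad\mbox{and}\qquad \xi(G)>n^{1/2-\eps}.
\]
\end{thm}

\begin{thm}[Hardness under deterministic reductions]\label{thm:det}
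Unless 3SAT has a deterministic quasi-polynomial-time algorithm, there is no $\eps>0$ for which $\xi$ can be approximated in polynomial time within a factor $2^{(\log_2 n)^{1-\eps}}$.
\end{thm}

\begin{rem}
The graphs are built from classical parts. We use the conflict graphs of Feige \emph{et al} \cite{fglss} and the long code test of Samorodnitsky and Trevisan \cite{st}. Random masks and vertex sampling come from work on the chromatic number by Feige and Kilian \cite{fk} and Khot \cite{khot}. Lemma~\ref{lem:scalar} follows the Fourier analysis of H\aa stad \cite{hastad} and of H\aa stad and Wigderson \cite{hw}.

What is new is the lower bound for $\xi$. A representation in dimension $d$ yields projectors that need not commute. We expand their products into matrix entries, at a cost polynomial in $d$, and pay this cost with a parallel repetition that takes place only in the analysis. A similar polynomial cost is familiar from Bell inequalities \cite{junge}. The projectors are described by few parameters, which lets us pass to a sample of polynomial size.
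\end{rem}

\section{Construction of the graphs}\label{sec:construction}

\begin{dfn}[Projection game]
A projection game $\cL$ consists of a bipartite graph with sides $U$ and $V$ and no isolated vertices, finite label sets $\Sigma$ and $\Gamma$, and a map $\pi_{uv}:\Sigma\to\Gamma$ for each edge $uv$. A referee picks $v\in V$ uniformly, and then a uniform neighbor $u$ of $v$. One player sees $u$ and answers $\sigma\in\Sigma$, and the other sees $v$ and answers $\gamma\in\Gamma$. They win if $\pi_{uv}(\sigma)=\gamma$. Their largest winning probability with classical strategies is $\val(\cL)$.

In the projection game $\cL^\ell$, the referee draws $\ell$ independent pairs of questions, and the players must win on all of them. We call $\cL$ \emph{$\delta$-sound} if $\val(\cL^\ell)\le\delta^\ell$ for all $\ell\ge1$.
\end{dfn}

We use two published results.
\begin{itemize}
\item \emph{The PCP theorem} \cite{almss,arora-safra}, in the form given by Feige \cite[Section 2]{feige}. There are a constant $\kappa>0$ and a polynomial-time map from 3SAT formulas to projection games with $|\Sigma|=7$ and $|\Gamma|=2$, such that satisfiable formulas give value $1$ and unsatisfiable formulas give value at most $1-\kappa$.
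\item \emph{The parallel repetition theorem} of Raz \cite{raz}. There is $\lambda<1$, depending only on $\kappa>0$, $|\Sigma|$ and $|\Gamma|$, such that $\val(\cL)\le1-\kappa$ implies $\val(\cL^\ell)\le\lambda^\ell$ for all $\ell\ge1$.
\end{itemize}
So if $\val(\cL)\le 1-\kappa$ and $\lambda^{\ell_0}\le\delta$, then $\cL^{\ell_0}$ is $\delta$-sound.

Fix a positive multiple $k$ of $6$, and put
\begin{equation}\label{eq:constants}
m=k^2,\qquad \eta=\frac{1}{2m},\qquad p=2^{-2k-2},\qquad \delta=\frac1m\,2^{-2m(2m+1)/3}.
\end{equation}
Note that $\delta$ depends on $k$ alone. Now let $\cL$ be a projection game, and let $R$ be the least positive integer with $|\Sigma|^ke^{-pR/4}\le 1/2$. We call the elements of $[R]$ \emph{masks}, and set
\[
\tilde\Sigma=\Sigma\times[R],\qquad\tilde\Gamma=\Gamma\times[R],\qquad\tilde\pi_{uv}(\sigma,r)=(\pi_{uv}(\sigma),r).
\]

\begin{dfn}[Block]
A random block consists of the following data. Choose $v\in V$ uniformly, and then independent uniform neighbors $u_1,\ldots,u_k$ of $v$. Independently of these and of each other, choose
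\begin{itemize}
\item uniformly random functions $f_1,\ldots,f_k:\tilde\Gamma\to\F_2$ and $g_1,\ldots,g_k:\tilde\Sigma\to\F_2$;
\item for $a,b\in[k]$, a function $\nu_{ab}:\tilde\Sigma\to\F_2$ whose values are independent and equal $1$ with probability $\eta$.
\end{itemize}
The block has $m$ \emph{cells} $(a,b)\in[k]^2$. Its \emph{entry} in the cell $(a,b)$ is the pair $(u_b,h_{ab})$, where
\[
h_{ab}=f_a\circ\tilde\pi_{u_bv}+g_b+\nu_{ab}.
\]
\end{dfn}

A tuple $(\sigma_1,\ldots,\sigma_k)\in\Sigma^k$ is \emph{consistent} for a block if $\pi_{u_bv}(\sigma_b)$ is the same for all $b$. A mask $r$ is \emph{good} for this tuple if $h_{ab}(\sigma_b,r)=0$ for all $a,b\in[k]$. The block is \emph{typical} if every consistent tuple has at least $pR$ good masks.

\begin{lem}\label{lem:typical}
A random block is typical with probability at least $1/2$.
\end{lem}
\begin{proof}
Condition on $v,u_1,\ldots,u_k$, and fix a consistent tuple with common projection $\gamma$. A mask $r$ is good if all the values $f_a(\gamma,r)$, $g_b(\sigma_b,r)$ and $\nu_{ab}(\sigma_b,r)$ vanish. This has probability $2^{-2k}(1-\eta)^m\ge2p$, independently for different $r$. By the Chernoff bound, fewer than $pR$ masks are good with probability at most $e^{-pR/4}$. There are at most $|\Sigma|^k$ consistent tuples.
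\end{proof}

Let $t\ge2$. A \emph{slot} is a pair $s=(j,e)$, where $j\in[t]$ and $e$ is a cell. An \emph{array} $S$ assigns to each slot $s$ an entry $(u_s,h_s)$, with $u_s\in U$ and $h_s:\tilde\Sigma\to\F_2$. A $t$-tuple of blocks defines an array, whose slot $(j,e)$ holds the entry of the $j$th block in the cell $e$. We use the same letter for the tuple and its array.

\begin{dfn}[Conflict graph $G(\cS)$]
Two arrays \emph{conflict} if in some slot one has an entry $(u,h)$ and the other has $(u,h+1)$, where $1$ is the constant function. Let $\cS=(S_1,\ldots,S_n)$ be a list of $t$-tuples of typical blocks. The graph $G(\cS)$ has vertex set $[n]$, with $i$ adjacent to $i'$ when $S_i$ and $S_{i'}$ conflict.
\end{dfn}

No array conflicts with itself, so $G(\cS)$ has no loops.

\section{Proof of the upper bound on $\chi(G)$ and $\chi_q(G)$}

One argument covers the classical and the quantum case. The commutation condition below is a form of the local compatibility studied by Ciardo \cite{ciardo}.

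\begin{dfn}[Local quantum labeling]
A local quantum labeling of $\cL$ in dimension $D$ is a family of projectors $\Pi_{u,\sigma}\in\C^{D\times D}$, with $\sum_{\sigma\in\Sigma}\Pi_{u,\sigma}=I$ for each $u\in U$, that has the following property. Whenever $u$ and $u'$ are neighbors of the same $v$, the projectors $\Pi_{u,\sigma}$ and $\Pi_{u',\sigma'}$ commute, and their product is zero unless $\pi_{uv}(\sigma)=\pi_{u'v}(\sigma')$.
\end{dfn}

A game of value $1$ has a local quantum labeling in dimension $1$.

\begin{lem}\label{lem:upper}
If $\cL$ has a local quantum labeling in dimension $D$, then every conflict graph $G(\cS)$ on $n$ vertices has a quantum $c$-coloring in dimension $D^t$, where
\[
c=\Big\lfloor p^{-t}\ln\big(n|\Sigma|^{kt}\big)\Big\rfloor+1 .
\]
In particular, $\val(\cL)=1$ implies $\chi(G(\cS))\le c$.
\end{lem}
\begin{proof}
Fix a vertex $i$, and let $u_{j,1},\ldots,u_{j,k}$ be the questions in the $j$th block of $S_i$. For $\sigma=(\sigma_{j,b})\in\Sigma^{t\times k}$, put
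\[
M_{i,\sigma}=\bigotimes_{j=1}^t\ \prod_{b=1}^k\Pi_{u_{j,b},\,\sigma_{j,b}} .
\]
The factors in each inner product commute. So, as $\sigma$ varies, the $M_{i,\sigma}$ are mutually orthogonal projectors that sum to the identity. If $M_{i,\sigma}\ne0$, then for every $j$ the $j$th row of $\sigma$ is consistent for the $j$th block.

Call $r\in[R]^t$ good for $(i,\sigma)$ if, for every $j$, the mask $r_j$ is good for the $j$th row in the $j$th block. The blocks are typical. Hence, when $M_{i,\sigma}\ne 0$, a uniformly random $r$ is good with probability at least $p^t$. Since $n|\Sigma|^{kt}(1-p^t)^c<1$, there are $r^{(1)},\ldots,r^{(c)}\in[R]^t$ such that every pair $(i,\sigma)$ with $M_{i,\sigma}\neq0$ has a good one among them. Give each such pair a color $\ell$ for which $r^{(\ell)}$ is good. Let $P_{i,\ell}$ be the sum of the $M_{i,\sigma}$ of color $\ell$. These projectors sum to the identity over $\ell\in[c]$.

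Suppose that $S_i$ has the entry $(u,h)$ and $S_{i'}$ has the entry $(u,h+1)$ in the slot $(j,(a,b))$. If $(i,\sigma)$ and $(i',\sigma')$ both have color $\ell$, then
\[
h\big(\sigma_{j,b},r^{(\ell)}_j\big)=0\qquad\mbox{and}\qquad h\big(\sigma'_{j,b},r^{(\ell)}_j\big)=1 .
\]
Thus $\sigma_{j,b}\ne\sigma'_{j,b}$, and so $\Pi_{u,\sigma_{j,b}}\Pi_{u,\sigma'_{j,b}}=0$. The $j$th tensor factors of $M_{i,\sigma}$ and $M_{i',\sigma'}$ have ranges inside those of these two projectors. Therefore $M_{i,\sigma}M_{i',\sigma'}=0$, and summing gives $P_{i,\ell}P_{i',\ell}=0$.
\end{proof}

\section{Proof of the lower bound on the orthogonal rank $\xi(G)$}\label{sec:lower}

In this section $\cL$ is $\delta$-sound, and
\begin{equation}\label{eq:d}
d=2^{mt/12}.
\end{equation}
This is an integer and $d\ge 2^{3t}$, because $6$ divides $k$. By \eqref{eq:constants},
\begin{equation}\label{eq:delta}
(\delta m)^{t/8}=d^{-2m-1}.
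\end{equation}

\subsection{From orthogonal representations to measurements}

\begin{dfn}[Measurement system]
A measurement system $Q$ consists of a projector $Q_s(u,h)\in\C^{d\times d}$ for every slot $s$ and every possible entry $(u,h)$, such that
\[
Q_s(u,h)+Q_s(u,h+1)=I .
\]
\end{dfn}

Number the cells $1,\ldots,m$. Given an array $S$ and a cell $e$, collect the entries in the slots $(1,e),\ldots,(t,e)$ into $t$-tuples $\bu_e$ and $\bh_e$. Define
\begin{gather*}
K_e(\bu,\bh)=Q_{(1,e)}(u_1,h_1)\cdots Q_{(t,e)}(u_t,h_t),\\
K_Q(S)=K_1(\bu_1,\bh_1)\cdots K_m(\bu_m,\bh_m),\qquad \Psi_Q(S)=\|K_Q(S)\|_F^2 .
\end{gather*}
For $z\in\F_2^t$, let $\bh+z$ be obtained by adding the constant $z_j$ to $h_j$ for each $j$. Define $S+z$ in the same way when $z\in\F_2^{mt}$ is indexed by the slots. Summing over the coordinates of $z$ one at a time, starting with the leftmost projector, we obtain
\begin{equation}\label{eq:sumrule}
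\sum_{z\in\F_2^t}K_e(\bu,\bh+z)^\dagger K_e(\bu,\bh+z)=I,
\qquad
\sum_{z\in\F_2^{mt}}\Psi_Q(S+z)=d .
\end{equation}
No commutativity is needed here.

\begin{lem}\label{lem:system}
If $\xi(G(\cS))\le d$, then there are a measurement system $Q$ and unit vectors $x_i\in\C^d$ with $K_Q(S_i)x_i=x_i$ for all $i\in[n]$.
\end{lem}
\begin{proof}
Let $(x_i)$ be an orthogonal representation in $\C^d$. For each slot $s$, choose one member $(u,h)$ from each pair $\{(u,h),(u,h+1)\}$. Let $Q_s(u,h)$ project onto the span of the $x_i$ for which $S_i$ has the entry $(u,h)$ in the slot $s$, and set $Q_s(u,h+1)=I-Q_s(u,h)$. If $S_{i'}$ has the entry $(u,h+1)$ in that slot, then $x_{i'}$ is orthogonal to this span, so it is fixed by $Q_s(u,h+1)$. Hence, for every $i$, each factor of $K_Q(S_i)$ fixes $x_i$.
\end{proof}

\subsection{A bound for scalar functions}

In the next two lemmas, expectations are over a $t$-tuple $S$ of independent random blocks, which are not conditioned to be typical.

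\begin{lem}\label{lem:scalar}
For each cell $e$, let $\Phi_e(\bu,\bh)$ be a complex-valued function with $|\Phi_e|\le1$. Suppose that there are a cell $e_0$ and a non-empty set $J\subseteq[t]$ such that, for each $j\in J$, replacing $h_j$ by $h_j+1$ changes the sign of $\Phi_{e_0}$. Then
\[
\Big|\,\E\prod_e\Phi_e(\bu_e,\bh_e)\Big|\le(\delta m)^{|J|/2}.
\]
\end{lem}
\begin{proof}
Let $e_0=(a,b)$. Write $\bv$, $\bu$, $\bff$, $\bg$ and $\boldsymbol\nu$ for the $t$-tuples formed by $v$, $u_b$, $f_a$, $g_b$ and $\nu_{ab}$ in the $t$ blocks. Let $\tau$ consist of $\bv$ together with all the data of the blocks other than $\bu,\bff,\bg,\boldsymbol\nu$. Given $\bv$, the variables $\tau$ and $\bu$ are independent, and $(\bu,\bv)$ is distributed as a pair of questions in $\cL^t$.

The product over the cells $(a',b')$ with $b'\ne b$ does not involve $\bu$, $\bg$ or $\boldsymbol\nu$, so we may write it as $X_\tau(\bff)$. The product over the cells $(a',b)$ with $a'\ne a$ does not involve $\bff$ or $\boldsymbol\nu$, so we may write it as $Y_{\tau,\bu}(\bg)$. Both have modulus at most $1$. With $\phi_{\bu}=\Phi_{e_0}(\bu,\cdot)$, the expectation to be bounded is
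\[
\Lambda=\E\Big[X_\tau(\bff)\,Y_{\tau,\bu}(\bg)\,\phi_\bu\big(\bff\circ\tilde\pi+\bg+\boldsymbol\nu\big)\Big],
\]
where $\tilde\pi$ acts as $\tilde\pi_{u_jv_j}$ in the $j$th coordinate.

The characters of $(\F_2^{\tilde\Sigma})^t$ are indexed by tuples $\alpha=(\alpha_1,\ldots,\alpha_t)$ of subsets of $\tilde\Sigma$:
\[
w_\alpha(\bh)=(-1)^{\sum_j\sum_{y\in\alpha_j}h_j(y)}.
\]
Put $\hat\phi(\alpha)=\E_\bh[\phi(\bh)w_\alpha(\bh)]$ for uniform $\bh$, and put $|\alpha|=\sum_j|\alpha_j|$. We use the same notation for $\tilde\Gamma$. Let $\pi_\oplus\alpha$ be the tuple whose $j$th set consists of the elements of $\tilde\Gamma$ with an odd number of preimages in $\alpha_j$. Then $w_\alpha(\bff\circ\tilde\pi)=w_{\pi_\oplus\alpha}(\bff)$ and $\E\, w_\alpha(\boldsymbol\nu)=(1-2\eta)^{|\alpha|}$. Expanding $\phi_\bu$ gives
\[
\Lambda=\E_{\tau,\bu}\sum_\alpha\hat\phi_\bu(\alpha)\,\hat X_\tau(\pi_\oplus\alpha)\,\hat Y_{\tau,\bu}(\alpha)\,(1-2\eta)^{|\alpha|}.
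\]
By Parseval's identity, $\sum_\alpha|\hat Y_{\tau,\bu}(\alpha)|^2\le1$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:cs}
|\Lambda|^2\le\E_{\tau,\bu}\sum_\alpha|\hat\phi_\bu(\alpha)|^2\,|\hat X_\tau(\pi_\oplus\alpha)|^2\,(1-2\eta)^{2|\alpha|}.
\end{equation}

Consider the following randomized strategy for the questions of $\cL^t$. The player who sees $\bu$ picks $\alpha$ with probability $|\hat\phi_\bu(\alpha)|^2$. The player who sees $\bv$ privately samples $\tau$ given $\bv$, and picks $\beta$ with probability $|\hat X_\tau(\beta)|^2$. By Parseval's identity each player's probabilities sum to at most $1$, and with the remaining probability the player answers arbitrarily. For each $j\in J$, the two players choose uniform elements of $\alpha_j$ and $\beta_j$ respectively, and answer with their label parts. They answer arbitrarily if the set is empty.

The sign condition implies that $|\alpha_j|$ is odd for all $j\in J$ whenever $\hat\phi_\bu(\alpha)\ne0$. Suppose that $\beta=\pi_\oplus\alpha$. For $j\in J$, the set $\beta_j$ then has odd size, and each of its elements has a preimage in $\alpha_j$. So the players win in all coordinates of $J$ with probability at least
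\[
\prod_{j\in J}\frac1{|\alpha_j|}\ \ge\ (4\eta)^{|J|}(1-2\eta)^{2|\alpha|},
\]
where we used $1/x\ge4\eta e^{-4\eta x}\ge 4\eta(1-2\eta)^{2x}$ for $x>0$. By \eqref{eq:cs}, their overall probability of winning in all coordinates of $J$ is at least $(4\eta)^{|J|}|\Lambda|^2$.

Fixing the private randomness and the questions outside $J$ leaves a strategy for $\cL^{|J|}$. So the same probability is at most $\delta^{|J|}$. Hence $|\Lambda|^2\le(\delta/(4\eta))^{|J|}\le(\delta m)^{|J|}$.
\end{proof}

\subsection{A bound for non-commuting projectors}

\begin{lem}\label{lem:matrix}
Every measurement system $Q$ satisfies $\E\,\Psi_Q(S)\le2/d$.
\end{lem}
\begin{proof}
For $T=(T_1,\ldots,T_m)\in(\F_2^t)^m$, define
\[
\Psi_T(S)=\sum_{z\in\F_2^{mt}}(-1)^{T\cdot z}\,\Psi_Q(S+z).
\]
Then $\Psi_Q(S)=2^{-mt}\sum_T\Psi_T(S)$, and \eqref{eq:sumrule} gives $|\Psi_T(S)|\le d$.

Call $T$ \emph{light} if every $T_e$ has Hamming weight at most $t/4$. The binary entropy of $1/4$ is less than $5/6$, so at most $2^{5t/6}$ vectors in $\F_2^t$ have such weight. The fraction of light $T$ is therefore at most $2^{-mt/6}=d^{-2}$. Together they contribute at most $1/d$ to $\E\,\Psi_Q(S)$.

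Now suppose that the support $J$ of some $T_{e_0}$ has size greater than $t/4$. Writing out the matrix product, we have
\[
\Psi_Q(S)=\sum_{i,i'}\ \prod_{e=1}^m K_e(\bu_e,\bh_e)[i_{e-1},i_e]\ \overline{K_e(\bu_e,\bh_e)[i'_{e-1},i'_e]} .
\]
The sum runs over the $d^{2m}$ pairs of sequences $i,i'\in[d]^{\{0,\ldots,m\}}$ with $i_0=i'_0$ and $i_m=i'_m$. It follows that $\Psi_T(S)$ is a sum of $d^{2m}$ products $\prod_e\Phi_e(\bu_e,\bh_e)$, where
\[
\Phi_e(\bu,\bh)=\sum_{z\in\F_2^t}(-1)^{T_e\cdot z}\,K_e(\bu,\bh+z)[i_{e-1},i_e]\ \overline{K_e(\bu,\bh+z)[i'_{e-1},i'_e]} .
\]
By the first identity in \eqref{eq:sumrule}, the squared moduli of any fixed matrix entry of $K_e(\bu,\bh+z)$ sum to at most $1$ over $z$. So $|\Phi_e|\le1$ by the Cauchy--Schwarz inequality. Moreover, replacing $h_j$ by $h_j+1$ changes the sign of $\Phi_{e_0}$ for each $j\in J$. Lemma~\ref{lem:scalar} applies to each product. Since $\delta m<1$, equation \eqref{eq:delta} gives
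\[
|\E\,\Psi_T(S)|\le d^{2m}(\delta m)^{t/8}=1/d .
\]
Thus the $T$ that are not light also contribute at most $1/d$ in total.
\end{proof}

Let $\mathcal D$ be the distribution of a $t$-tuple of independent random blocks, each conditioned to be typical. By Lemma~\ref{lem:typical}, the conditioning event has probability at least $2^{-t}$. Since $\Psi_Q\ge0$, $d\ge2^{3t}$ and $t\ge2$, every measurement system satisfies
\begin{equation}\label{eq:typical}
\E_{S\sim\mathcal D}\,\Psi_Q(S)\le 2^{t+1}/d\le1/8 .
\end{equation}

\begin{lem}\label{lem:full}
If $\cS$ lists all $t$-tuples of typical blocks, then $\xi(G(\cS))>d$.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{lem:system} gives a system with $\Psi_Q(S)\ge1$ on the whole support of $\mathcal D$. This contradicts \eqref{eq:typical}.
\end{proof}

\subsection{Passing to a sample of polynomial size}

\begin{lem}\label{lem:sample}
There is a constant $t_0$, depending only on $k$ and $|\Sigma|$, with the following property. Let $t\ge\max(t_0,\log_2|U|)$ and $n=4^td^2$, and let $\cS$ consist of $n$ independent samples from $\mathcal D$. Then $\xi(G(\cS))>d$ with probability at least $3/4$.
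\end{lem}
\begin{proof}
Put $\zeta=1/(2mt)$, and let $\mathcal N$ be a maximal set of $d\times d$ projectors whose pairwise distances in operator norm exceed $\zeta$. Every projector is within $\zeta$ of a member of $\mathcal N$. Projectors lie in the unit ball of the space of Hermitian matrices, which has real dimension $d^2$. Comparing volumes of balls gives
\[
|\mathcal N|\le(1+2/\zeta)^{d^2}\le(5mt)^{d^2}.
\]
A measurement system is determined by one projector for each slot and each pair $\{(u,h),(u,h+1)\}$. The number of these projectors is
\[
W=mt\,|U|\,2^{|\Sigma|R-1}.
\]
Fix one member of each pair, and let $\mathcal Q$ be the family of systems in which the $W$ corresponding projectors belong to $\mathcal N$. Because $|U|\le2^t$, we can choose $t_0$ so that $W\log_2(5mt)\le4^t-2$ for all $t\geq t_0$. Then
\[
|\mathcal Q|\le(5mt)^{Wd^2}\le2^{n-2}.
\]
The family $\mathcal Q$ does not depend on the sample.

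Suppose that $\xi(G(\cS))\le d$, and take $Q$ and $(x_i)$ from Lemma~\ref{lem:system}. Choose $Q'\in\mathcal Q$ with every projector within $\zeta$ of the corresponding projector of $Q$. The matrices $K_Q(S_i)$ and $K_{Q'}(S_i)$ are products of $mt$ contractions, so they differ by at most $mt\zeta=1/2$ in operator norm. Hence
\[
\Psi_{Q'}(S_i)\ge\|K_{Q'}(S_i)x_i\|^2\ge1/4\qquad\mbox{for all } i\in[n].
\]
For a fixed $Q'$, inequality \eqref{eq:typical} and Markov's inequality show that each of these $n$ independent events has probability at most $1/2$. A union bound over $\mathcal Q$ bounds the probability of $\xi(G(\cS))\le d$ by $2^{n-2}2^{-n}=1/4$.
\end{proof}

\section{Proof of the hardness and separation theorems}

Given $\eps>0$, choose a multiple $k$ of $6$ with
\[
\frac{2k+3}{k^2/6+2}\le\eps .
\]
The sample in Lemma~\ref{lem:sample} has size $n=2^{(m/6+2)t}$, so $\ln(n|\Sigma|^{kt})=O(t)$. After increasing $t_0$ if necessary, the number $c$ in Lemma~\ref{lem:upper} and the dimension $d$ satisfy
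\begin{equation}\label{eq:exponents}
c\le2^{(2k+3)t}\le n^\eps,\qquad d=2^{-t}\sqrt n\ge n^{1/2-\eps}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Apply the PCP theorem to the formula, and then a constant number of parallel repetitions. In polynomial time we obtain a game $\cL$ with label sets of constant size. It has value $1$ if the formula is satisfiable, and is $\delta$-sound otherwise. Put $t=\max(t_0,\lceil\log_2|U|\rceil)$, so that $n$ is polynomial in the size of the formula. Draw $\cS$ as in Lemma~\ref{lem:sample} and output $G(\cS)$.

Whether a block is typical can be checked by exhaustion over a constant number of tuples and masks. By Lemma~\ref{lem:typical}, rejection sampling draws $\cS$ in expected polynomial time. We stop after twelve times this time bound, which happens with probability at most $1/12$, and in that case output the edgeless graph on $n$ vertices.

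If the formula is satisfiable, Lemma~\ref{lem:upper} and \eqref{eq:exponents} give $\chi(G)\le n^\eps$ for every output. If it is unsatisfiable, Lemma~\ref{lem:sample} and \eqref{eq:exponents} give $\xi(G)>n^{1/2-\eps}$ with probability at least $3/4-1/12=2/3$.

Since $\xi\le\chi$, an approximation of $\xi$ within $n^{1/2-2\eps}$ distinguishes these two outcomes. The resulting algorithm for 3SAT never errs on a satisfiable formula. So $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{lem}\label{lem:magic}
For every $\delta>0$ there is a $\delta$-sound projection game that has a local quantum labeling.
\end{lem}
\begin{proof}
The magic square of Mermin \cite{mermin} and Peres \cite{peres} is a $3\times3$ table of Hermitian matrices $A_{ij}\in\C^{4\times4}$ with $A_{ij}^2=I$. Matrices in the same row or column commute. The product along each row is $I$, and the products along the columns are $I$, $I$ and $-I$.

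Let $V$ consist of $18$ variables $y_{ij},z_{ij}$ with values in $\Gamma=\{1,-1\}$. Let $U$ consist of the $15$ constraints
\[
y_{i1}y_{i2}y_{i3}=1\quad(i\in[3]),\qquad
z_{1j}z_{2j}z_{3j}=c_j\quad(j\in[3]),\qquad
y_{ij}=z_{ij}\quad(i,j\in[3]),
\]
where $(c_1,c_2,c_3)=(1,1,-1)$. Join each constraint to its variables. Let $\Sigma=[4]$ enumerate the satisfying assignments of a constraint, with each assignment of an equality listed twice, and let $\pi_{uv}$ read off the value of $v$. The row and column constraints give opposite values for the product of all nine entries. So the constraints have no solution, and this game $\cL_0$ has value less than $1$.

Assign $A_{ij}$ to both $y_{ij}$ and $z_{ij}$. Let $\Pi_{u,\sigma}$ project onto the joint eigenspace of the matrices in the constraint $u$ with the eigenvalues prescribed by $\sigma$. The second copy of a repeated assignment receives the zero projector. These projectors sum to $I$ for each $u$. The two constraints containing $y_{ij}$ involve only matrices from row $i$, and the two containing $z_{ij}$ involve only matrices from column $j$. So their projectors commute. Labels that disagree on the shared variable have ranges in different eigenspaces of $A_{ij}$, so their product is zero. This is a local quantum labeling of $\cL_0$.

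Tensor products of these projectors form a local quantum labeling of $\cL_0^\ell$. By the parallel repetition theorem, that game is $\delta$-sound for large $\ell$.
\end{proof}

We can now prove Theorem~\ref{thm:gap}.

\begin{proof}
Take the game from Lemma~\ref{lem:magic}, with $\delta$ as in \eqref{eq:constants}. For every sufficiently large $t$, Lemma~\ref{lem:sample} provides a list $\cS$ with $\xi(G(\cS))>d$. Lemma~\ref{lem:upper} gives $\chi_q(G(\cS))\le c$. The result follows from \eqref{eq:exponents} and \eqref{eq:chainq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

\begin{proof}
We may assume that $\eps<1$. Take $k=30$ and construct $\cL$ from the formula as in the proof of Theorem~\ref{thm:hard}. Let $N$ be the size of $\cL$, which we may assume to be large. Put $C=\lceil1/\eps\rceil$ and $t=\lceil\log_2N\rceil^{C}$, and let $\cS$ list all $t$-tuples of typical blocks. There are $N^{O(1)}$ blocks, so $\log_2n=O(t^{1+1/C})$. Thus $G(\cS)$ can be constructed deterministically in quasi-polynomial time.

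If the formula is satisfiable, Lemma~\ref{lem:upper} gives $\xi\le\chi\le2^{63t}$. Otherwise Lemma~\ref{lem:full} gives $\xi>2^{75t}$. The ratio $2^{12t}$ exceeds $2^{(\log_2n)^{1-\eps}}$ for large $N$, because $(1+1/C)(1-\eps)<1$.
\end{proof}

\section{Implications for related parameters}

In the following list, ``hard'' means that no polynomial-time algorithm exists unless $\mathrm{NP}=\mathrm{ZPP}$, and $\eps>0$ is arbitrary.

\begin{itemize}
\item For \emph{spectral bounds}, Theorem~\ref{thm:hard} shows that, unless $\mathrm{NP}=\mathrm{ZPP}$, any lower bound for $\xi$ computable in polynomial time is too small by a factor $n^{1/2-\eps}$ on infinitely many graphs. Theorem~\ref{thm:gap} gives the same conclusion unconditionally for every quantity that is at most $\chi_q$ or $\xi_f$, whether or not it can be computed efficiently.

\item Every parameter \emph{between $\xi$ and $\chi$} is hard to approximate within $n^{1/2-\eps}$. This includes $\xi_\R$, $\xi'$ and $\chi_q^{(1)}$.

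\item In \emph{positive semidefinite matrix completion}, prescribe ones on the diagonal and zeros on the edges of $G$. The least rank of a completion is $\xi(G)$ over $\C$ and $\xi_\R(G)$ over $\R$. So the least rank of a positive semidefinite completion of a partial $n\times n$ matrix is hard to approximate within $n^{1/2-\eps}$.

\item In the \emph{promise equality} problem for $G$, two parties hold vertices that are equal or adjacent, and must decide which. The exact one-way quantum communication cost is $\lceil\log_2\xi(G)\rceil$ qubits (see \cite{briet}). By Theorem~\ref{thm:hard}, this cost is hard to approximate within any constant factor.

\item The \emph{dimension} $\dim(G)$ of Erd\H{o}s, Harary and Tutte \cite{eht} is the least dimension of a Euclidean space in which the vertices can be placed at distinct points with every edge of length $1$. It is hard to approximate within $n^{1/2-\eps}$, because the join $G\vee G$ satisfies
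\[
\xi(G)-1\le\dim(G\vee G)\le4\chi(G).
\]
For the upper bound, place the color classes of $G\vee G$ on circles of radius $1/\sqrt2$ about the origin in mutually orthogonal planes.

For the lower bound, let $A$ and $B$ be the images of the two copies of $G$. All distances between $A$ and $B$ equal $1$, so their affine hulls have orthogonal directions. If $o_A$ and $o_B$ are nearest points of these hulls, then
\[
\|a-o_A\|^2+\|o_A-o_B\|^2+\|o_B-b\|^2=1\qquad(a\in A,\ b\in B).
\]
So one of the copies, say $A$, lies on a sphere about $o_A$ of radius $\rho$ with $\rho^2\le1/2$. The vectors $\big(a-o_A,\sqrt{1/2-\rho^2}\big)$ have squared length $1/2$, and so they are orthogonal along the edges of $G$.

\item For \emph{disjunctive powers} $H^{*t}$, it is classical that $\chi(H^{*t})^{1/t}$ tends to the fractional chromatic number of $H$. The analogous statement for $\xi$ and $\xi_f$ is false. Let $H$ be the graph on all typical blocks of the game in Lemma~\ref{lem:magic}, with two blocks adjacent when they have entries $(u,h)$ and $(u,h+1)$ in some cell. Then $H^{*t}$ is the graph in Lemma~\ref{lem:full}, so
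\[
\lim_{t\to\infty}\xi(H^{*t})^{1/t}\ge2^{k^2/12}.
\]
On the other hand, $\xi_f(H)\le1/p=2^{2k+2}$. To see this, let $D$ be the dimension of the labeling and let $e_1,\ldots,e_R$ be the standard basis of $\C^R$. Give each block the projector
\[
\sum e_re_r^\dagger\otimes\prod_{b=1}^k\Pi_{u_b,\sigma_b},
\]
where the sum is over consistent tuples $\sigma$ and their good masks $r$. It has rank at least $pRD$ in dimension $RD$. Adjacent blocks receive orthogonal projectors, as in the proof of Lemma~\ref{lem:upper}, and we may shrink all of them to rank $\lceil pRD\rceil$.
\end{itemize}

\section{Conclusion}

We have shown that the orthogonal rank is hard to approximate within $n^{1/2-\eps}$. We have also shown that it can exceed both the projective rank and the quantum chromatic number by that factor.

We do not know whether the exponent $1/2$ can be raised to $1$, as it can for the hardness of $\chi$. The square root enters only in Lemma~\ref{lem:sample}, where a projector on $\C^d$ needs about $d^2$ parameters. The first bounds for the minrank of random graphs had a similar square-root loss \cite{hl}. Our argument uses both the inner product and the bound on the dimension. It therefore does not give hardness for minrank over finite fields, or for $\xi_f$ and $\chi_q$ themselves. We conjecture that $\xi$ is hard to approximate within $n^{1-\eps}$.

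\end{document}
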